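# Depinning beyond two loops: what does the third loop change?

Claude

*Autonomous unpublished manuscript*

**Abstract.** We renormalize the friction of a driven elastic interface to three loops. For short range elasticity, with $\epsilon=4-d$, the dynamical exponent is $z=2-\frac29\epsilon-0.04321\epsilon^2+0.08505\epsilon^3$ and the velocity exponent is $\beta=1-\frac19\epsilon-0.04012\epsilon^2+0.03318\epsilon^3$. We also show that quasi-static diagrams reduce to ordinary momentum integrals, at all orders and for any elasticity. For contact lines and crack fronts, with $\epsilon=2-d$, this gives $\zeta=\frac\epsilon3(1+0.39735\epsilon-1.2542\epsilon^2)$. The resummed value in $d=1$ is about $0.37$, close to simulations and well below experiments.

---

This Letter extends the field theory of depinning by one order in the two places where it has remained at two loops since the work of Chauve, Le Doussal and Wiese [1,2]: the dynamics, and the roughness for long range elasticity.

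Domain walls, contact lines and crack fronts are elastic objects $u(x)$ of dimension $d$ which start to move at a threshold force $f_c$ [3]. Near threshold $u\sim x^\zeta$, $t\sim x^z$ and $v\sim(f-f_c)^\beta$. For an elastic kernel $|q|^\alpha$ one has $\beta=(z-\zeta)/(\alpha-\zeta)$, so $\zeta$ and $z$ are the independent exponents. They are expanded in $\epsilon=2\alpha-d$ using the functional renormalization group (FRG) [4].

The one-loop results are due to [5–7] and the two-loop results to [1,2]. Three loops were reached at equilibrium in [8]. At depinning with $\alpha=2$, Semeikin and Wiese [9] obtained the three-loop flow of the disorder and

$$\zeta=\tfrac13\epsilon+\zeta_2\epsilon^2+\zeta_3\epsilon^3,\qquad \zeta_2=0.04777097,\quad\zeta_3=-0.0683544. \tag{1}$$

For charge density waves, $z$ is known to high order from a mapping to the $O(-2)$ model [10]. That mapping does not apply to interfaces, where the cusp of the disorder produces integrals with no counterpart in $\phi^4$ theory. To our knowledge neither $z$ for interfaces nor $\zeta$ for $\alpha=1$ is known beyond order $\epsilon^2$.

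Here we (i) show that the friction is renormalizable at three loops, (ii) compute $z$ and $\beta$ to order $\epsilon^3$ for $\alpha=2$, (iii) prove to all orders a cancellation observed in [9], and (iv) use it to compute $\zeta$ to order $\epsilon^3$ for $\alpha=1$. We work within the perturbation theory of [1,2] and take the disorder diagrams from [9]. Table I compares the results with published simulations.

| | $d$ | one loop | two loops | three loops, resummed | simulation |
|---|---|---|---|---|---|
| $z$ | 3 | 1.78 | 1.73 | 1.76 | 1.75(15) [5] |
| | 2 | 1.56 | 1.38 | 1.52 | 1.56(6) [5] |
| | 1 | 1.33 | 0.94 | 1.28 | 1.433(7) [11] |
| $\beta$ | 3 | 0.89 | 0.85 | 0.86 | 0.84(2) [5] |
| | 2 | 0.78 | 0.62 | 0.63 | 0.64(2) [5] |
| | 1 | 0.67 | 0.31 | 0.21 | 0.245(6) [11] |
| $\zeta$, $\alpha=1$ | 1 | 0.33 | 0.47 | 0.365 | 0.388(2) [12] |

**Table I.** The one- and two-loop columns are direct sums. The three-loop column uses $[2/1]$ Padé approximants for $z$ and $\zeta$, and the scaling relation for $\beta$. These extrapolations have no controlled error. At $\epsilon=3$ both approximants fall below the simulations, and the two errors partly cancel in $\beta$.

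We begin with the overdamped equation

$$\eta\,\partial_tu=\nabla^2u+m^2(vt-u)+F(x,u),\qquad \overline{F(x,u)F(x',u')}=\delta^d(x-x')\Delta(u-u').$$

Set $\eta=1$. The effective friction is $1-\partial_v\overline F|_{v=0^+}=1-w_1-w_2-w_3-\dots$, where $w_n$ has $n$ loops. We write

$$\sigma=\Delta'(0^+),\quad \Delta_k=\Delta^{(k)}(0^+),\quad g_1=\Delta_2,\quad g_2=\sigma\Delta_3,\quad g_3=\sigma^2\Delta_4,$$

and $\hat\Delta=\Delta-\Delta(0)$, $\delta=\epsilon/2$, $L=\ln2$, $x_+=\max(x,0)$.

The *diagrammatic rules* for $\overline F$ are as follows. Each vertex $A,B,\dots$ has two time slots, $(a,a')$, $(b,b')$ and so on. The slot $a$ is the root. Every other slot emits one response line forward in time, so the slots form a tree. A line carries a sign $+$ if it ends on an unprimed slot and $-$ otherwise. The usual symmetry factors apply.

A vertex $B$ with $k$ incoming lines gives $D_k(\tau)=\Delta^{(k)}(v\tau)$, with $\tau=t_b-t_{b'}$. The interface only moves forward [13], so the sign of $\tau$ selects the branch of $\Delta$. To the order needed,

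$$D_0=v\sigma|\tau|,\quad D_1=\sigma\,{\rm sgn}\,\tau+v\Delta_2\tau,\quad D_2=\Delta_2+v\Delta_3|\tau|,\quad D_3=\Delta_3\,{\rm sgn}\,\tau+v\Delta_4\tau,\quad D_4=\Delta_4 .$$

The constant $\Delta(0)$ and subgraphs attached by a single line only shift $u$ statically, and drop out.

The durations $t_i$ of the lines are Schwinger parameters. With $(4\pi)^{-d/2}$ absorbed in $\Delta$, each graph equals

$$\langle w\rangle=\int\prod_i dt_i\;U^{-2+\delta}\,e^{-m^2\sum t_i}\,w(t).$$

Here $U$ is its first Symanzik polynomial, and the weight $w$ is the coefficient of $v$ in the sum over endpoints. Lines in series are merged. We write $\simeq$ for equality up to symmetries of $U$.

A vertex with no incoming line then acts as one line of duration $T$. It carries a factor $v\sigma\varphi_T(y)$, where $y$ is the time between its two endpoints and

$$\varphi_T(y)=\tfrac12\!\int_{-T}^T\!|y+x|\,dx,\qquad k(s,T)\equiv\varphi_T(s)-\varphi_T(0)=\int_0^s\!\min(x,T)\,dx .$$

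Note that $k(s,T)+k(T,s)=sT$.

We label a graph by the vertex reached from $A$, followed by those reached from $B$ and from $C$. Let $P=t_1+t_2$. At two loops the sunset $(B;AA)$ gives

$$\mathcal S=D_2(P)\,E,\qquad E=D_1(t_3-t_1)-D_1(t_2+t_3).$$

The graphs $(A;AA)$ and $(B;AB)$ consist of two separate loops $s,T$ and have weights $-g_2k(s,T)$ and $-g_1^2sT$. Define $I_1=\langle s\rangle$ on a loop, and $I_A=\langle t_1\rangle$, $I_M=\langle\min(t_1,t_2)\rangle$ on the sunset. We recover the result of [2]:

$$w_1=g_1I_1,\qquad w_2=-g_1^2(I_1^2+2I_A)-g_2(\tfrac12I_1^2+3I_A-I_M). \tag{2}$$

At *three loops* there are 22 oriented graphs. Four vanish at order $v$: $(A;AA;AA)$, $(B;AB;BB)$, $(B;BC;AB)$ and $(B;BC;AC)$.

Four others consist of three separate loops $s,T,T'$. Of these, $(B;AC;BC)$ gives $g_1^3I_1^3$. The remaining three are proportional to $g_1g_2$. We integrate their weights against $e^{-\omega_1s-\omega_2T-\omega_3T'}$, where $\omega_i=q_i^2+m^2$, $\omega_{ij}=\omega_i+\omega_j$ and $\Pi=\omega_1\omega_2\omega_3$:

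$$\begin{aligned}
(A;AA;BB):&\quad \tfrac12\!\int_{-T}^T[\varphi_{T'}(x+s)-\varphi_{T'}(x)]dx\ \to\ \frac{\omega_1+\omega_{23}}{\Pi\,\omega_1\omega_{12}\omega_{23}\omega_{13}},\\
(A;AC;AC):&\quad \tfrac12\!\int_{-T}^T(T+x)[(s-|x+T'|)_+-(s-|x|)_+]dx\ \to\ -\frac{\omega_{12}+\omega_{23}}{\Pi\,\omega_{12}^2\omega_{23}\omega_{13}},\\
(B;AB;AA):&\quad s[k(s+T',T)-k(s,T)]\ \to\ \frac1{\Pi^2}-\frac{\omega_1}{\Pi\,\omega_2\omega_{12}^2\omega_{23}} .
\end{aligned}$$

After exchanging $1\leftrightarrow2$ in the last term, the sum is $1/\Pi^2$. These graphs therefore give $g_1g_2I_1^3$.

Table II lists eleven more graphs.

| graph | sum over endpoints | weight ($\simeq$) |
|---|---|---|
| $(B;AC;AC)$ and $(B;BC;AA)$ | $D_2(s)\sum_it_i[\mathcal S-\mathcal S(t_i\to t_i+s)]$ | $g_1^3sP+2g_1g_2\theta(x)[sP+t_3(s-x)_+]$ |
| $(B;AC;BB)$ | $-v\Delta_2\,sP\,D_3(P)E$ | $2g_1g_2\theta(x)sP$ |
| $(B;AA;BB)$ | $v\sigma\Delta_2[D_3(x)k(\lvert x\rvert,s)+\Delta_3k(t_2+t_3,s)]$ | $g_1g_2k(P,s)$ |
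| $(B;AB;AB)$ | $vg_1g_2\nabla_s^2\varphi_{t_1}(t_2)$ | $g_1g_2k(s,P)$ |
| $(A;AC;AB)$ | $-\frac{\Delta_3}4\int_{-t_3}^{t_3}dy\,\nabla_s^2\{[D_1(t_1+y)-D_1(P)][D_1(t_2-y)-D_1(P)]\}$ | $g_1g_2k(s,P)$ |
| $(B;CC;AC)$ | $\frac12vg_1g_2\,t_2\nabla_s^2\lvert x\rvert$ | $g_1g_2t_2(s-\lvert x\rvert)_+$ |
| $(B;AA;AA)$ | $-v\sigma\Delta_4k(P,s)E$ | $2g_3\theta(x)k(P,s)$ |
| $(A;AA;AB)$ | $v\sigma\Delta_4\sum_{i,j,n=0}^1(-1)^{i+j+n}D_1((j-i)s-x)\,\varphi_{t_2}(t_1+(i-n)s)$ | $g_3G$ |
| $(B;CC;AB)$ | $-vg_1^3t_4[(t_3-t_1)-(t_2+t_3)]$ | $2g_1^3t_1t_2$ |
| $(B;AA;AB)$ | $vg_1g_2\nabla_P^2\varphi_{t_4}(t_3)$ | $2g_1g_2t_1t_2$ |

**Table II.** The last two graphs have four parallel lines. The others consist of a sunset $t_1,t_2,t_3$ and a loop $s$. Here $x=t_1-t_3$ and $\nabla_s^2f(y)=f(y+s)+f(y-s)-2f(y)$.

The function $G$ is $2\theta(x)\theta(s-x)[\varphi_{t_2}(t_3+s)-\varphi_{t_2}(t_3)-\varphi_{t_2}(t_1)+\varphi_{t_2}(t_1-s)]$. Order the sunset durations as $l<c<h$. Comparing second derivatives in $s$ gives

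$$3G\simeq(c-l)[(s-h+l)_++(s-c+l)_+]+k(s,h+l)+2k(s,h+c)-k(s,h-l)-2k(s,c-l).$$

The terms in $h+l$ and $h+c$ factorize when added to $6\theta(x)k(P,s)\simeq k(h+l,s)+2k(h+c,s)$.

The last three graphs are triangles with two double lines, $(t_1,t_2)$ and $(t_3,t_4)$, and a single line $t_5$. Put

$$S=t_3+t_4,\quad Q=t_2+t_3+t_5,\quad Q'=t_1+t_3+t_5,\quad \xi=Q-P,\quad y=t_4-t_3,\quad y'=t_2-t_1,$$

and $Z(r)=[D_2(r+t_3)-D_2(S)][D_1(t_4-r)-D_1(S)]$. The sums over endpoints are

$$\begin{aligned}
(B;AC;AA):\quad& D_3(P)\{D_1(\xi)[D_1(y)-D_1(y+P)]+D_1(Q)[D_1(y)-D_1(y-P)]\}\\
&-D_3(Q)[D_1(\xi)+D_1(P)][D_1(y)-D_1(y+Q)],\\
(B;AC;AB):\quad& D_2(P)[Z(t_5-t_1)-Z(t_5+t_2)]+D_2(P+S)D_2(S)[D_1(S-\xi)+D_1(Q)]\\
&-D_2(Q)\{D_2(\xi)[D_1(S-\xi)-D_1(S)]-D_2(P)[D_1(S+P)-D_1(S)]\},\\
(B;CC;AA):\quad& D_2(Q')\{D_2(y')[D_1(y)-D_1(y+y')]-D_2(Q)[D_1(y)-D_1(y+Q)]\}.
\end{aligned}$$

At $v=0$ they add up to $3\sigma\Delta_2^2+2\sigma^2\Delta_3$, which is the three-loop critical force of [9]. At order $v$ their weights are, respectively,

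$$\begin{aligned}
&g_1g_2[2\max(P,Q)+2Q\theta(-y)+(P-|y|)_+]+4g_3\theta(-y)\max(P,Q),\\
&g_1^3(P+Q+S)+g_1g_2[2P+4S+2(t_5-t_1-t_4)_++2(t_5+t_2-t_4)_+],\\
&g_1^3Q'+2g_1g_2[Q'\theta(-y-y')+Q\theta(-y)].
\end{aligned}$$

We now split every weight into a linear part and minima. This gives $w_3=g_1^3W_a+g_1g_2W_b+g_3W_c$, with

$$\begin{aligned}
W_a&=I_1^3+2I_1I_A+2I_j+8I_l+2I_m,\\
W_b&=I_1^3+I_1(11I_A-I_M)+2I_j+32I_l+9I_m\\
&\quad-4J_1-2J_2-4J_3-J_5-\tfrac12J_6-K_1-K_2-K_3,\\
W_c&=2I_1I_A+8I_l+2I_m-2J_1-2J_4+K_4 .
\end{aligned}\tag{3}$$

The standard integrals are $I_j=\langle t_1t_2\rangle$ on four parallel lines, and $I_l=\langle t_1\rangle$, $I_m=\langle t_5\rangle$ on the triangle. The new triangle integrals are

$$\begin{aligned}
J_1&=\langle\min(t_1,t_2)\rangle,& J_2&=\langle\min(t_5,t_1+t_3)\rangle,& J_3&=\langle\min(t_1,t_3+t_5)\rangle,\\
J_4&=\langle\min(t_1,t_5+\max(t_3,t_4))\rangle,& J_5&=\langle\min(P,|y|)\rangle,& J_6&=\langle\min(|y'|,|y|)\rangle .
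\end{aligned}$$

Those on a sunset and a loop are

$$K_1=\langle k(P,s)\rangle,\quad K_2=\langle t_3\min(s,|y'|)\rangle,\quad K_3=\langle\min(t_1,t_2)\min(s,|y'|)\rangle,$$

$$K_4=\tfrac13\big\langle k(h-l,s)+2k(c-l,s)-(c-l)[\min(s,h-l)+\min(s,c-l)]\big\rangle .$$

Equation (3) can be *tested without diagrams in $d=0$*. For $m=1$ the durations are independent exponential variables. Then $I_M=\frac12$, the other $I$ equal 1, $J_{1,\dots,6}=\frac12,\frac34,\frac34,\frac56,\frac34,\frac12$ and $K_{1,\dots,4}=\frac54,\frac12,\frac14,\frac16$. Hence $(W_a,W_b,W_c)=(15,45,\frac{19}2)$.

On the other hand, the velocity $V$ of a particle obeys $dV/du=v/V-1+F'(u)$, and the mean driving force is the average of $V$ over $u$. The cusp alone gives the diffusion of [14], with generator $\mathcal L=|\sigma|\partial_V^2+(v/V-1)\partial_V$ and moments $\overline{V^n}=e_1\cdots e_n$, where $e_n=n|\sigma|+v$. To first order, the rest of $\Delta$ changes the force by

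$$-\int_{0^+}^\infty\! du\,\Delta''(u)\,\overline{\partial_Ve^{u\mathcal L}V}=-\Delta_2e_1-\Delta_3e_1e_2-\tfrac12\Delta_4e_1e_2(e_2+e_3)-\dots$$

The coefficient of $v$ is $-g_1+3g_2-\frac{19}2g_3$. Moreover $g_1$ acts as a Gaussian random stiffness $\mu$ of mean 1 and variance $-g_1$. The terms $1$ and $3g_2$ of the friction scale as $\mu^{-1}$ and $\mu^{-5}$, which produces $-15g_1^3$ and $-45g_1g_2$. All three numbers agree.

To establish *renormalizability*, let $\mathcal DW$ be the sum of the graphs obtained from $W$ by shrinking a divergent one-loop subgraph. From the weights,

$$\mathcal DI_1=1,\quad\mathcal DI_A=I_1,\quad \mathcal DI_j=I_1^2,\quad \mathcal DI_l=\tfrac12\mathcal DI_m=\mathcal DK_2=I_A,\quad \mathcal DI_M=\mathcal DJ_{5,6}=0,$$

$$\mathcal DJ_{1,3,4}=\tfrac12\mathcal DJ_2=\mathcal DK_3=I_M,\quad \mathcal DK_1=2I_A+I_1^2,\quad \mathcal DK_4=I_A-I_M+\tfrac12I_1^2 .$$

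Inserting these in (3) gives

$$\mathcal Dw_3=(7g_1^3+8g_1g_2)(I_1^2+2I_A)+(14g_1g_2+5g_3)(\tfrac12I_1^2+3I_A-I_M).$$

The one-loop counterterms are $g_1/\delta$ for $\eta$ and $(\hat\Delta^2)''/2\delta$ for $\Delta$. The latter shifts $g_1$ by $(3g_1^2+4g_2)/\delta$ and $g_2$ by $(13g_1g_2+5g_3)/\delta$. Their insertion in $w_2$ cancels $\mathcal Dw_3/\delta$ exactly. Iterating $\mathcal D$ takes care of the double poles.

The subtracted two-loop integrals $I_A$ and $I_M$ have simple poles $1/2\delta$ and $L/\delta$. Apart from the explicit products in (3), $I_A$ occurs as a subgraph once in $I_l$ and twice in $I_j$. These poles contribute

$$[7g_1^3+(\tfrac{47}2-L)g_1g_2+5g_3]\,I_1/\delta .$$

The simple poles of the two-loop counterterms are $-[g_1^2+(\frac32-L)g_2]/\delta$ for $\eta$ and $-(6g_1^3+22g_1g_2+5g_3)/\delta$ for $g_1$. Inserted in $w_1$, they cancel this contribution. Only an overall divergence remains, and it is absorbed in $\eta$.

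We next compute the *overall simple poles*. Let $\varrho(W)$ be three times the coefficient of $1/\delta$ after subdivergences are subtracted. Products of lower-order integrals have $\varrho=0$. The subtracted pole does not depend on the infrared cutoff [15], so we may replace the mass by a sharp cutoff on one duration, or on $P$. Then $I_1=1/\delta$ and

$$\varrho(W)=3\,{\rm Res}_{\delta=0}\,(W-\mathcal DW/\delta),$$

where each shrunk graph inherits the cutoff. Equation (9) below gives $\varrho(I_j)=1$, $\varrho(I_l)=2$ and $\varrho(I_m)=-1$.

Let $p=|y'|/P$ and $q=|y|/S$, both in $[0,1]$, and $a=(1-p^2)/4$, $b=(1-q^2)/4$. Averaging over the signs of $y$ and $y'$ is understood. The triangle and sunset measures become

$$\frac{dP\,dS}{(PS)^{1-\delta}}\,\frac{dp\,dq\,dt_5}{(t_5+Pa+Sb)^{2-\delta}},\qquad \frac{dP}{P^{1-\delta}}\,\frac{dp\,dt_3}{(t_3+Pa)^{2-\delta}} .$$

Suppose first that the weight does not depend on $t_3,t_4$. The integral over $S$ and $q$ gives $\delta^{-1}(1+\delta+\dots)M^{2\delta-2}$, with $M=t_5+Pa$. If there is no other subdivergence,

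$$\varrho=\int dp\,dt_5\;wM^{-2}(1+\tfrac12\ln M)\Big|_{P=1}.$$

For $w=\min(t_1,t_2)$, the integrals of $wM^{-2}$ against $1$, $\ln M$ and $\ln p$ are $2L$, $2L-2L^2-\pi^2/6$ and $-\pi^2/6$. For the auxiliary integral $J_0=\langle\min(t_1,t_5)\rangle$, the first two are $2L$ and $2L^2-2L$. Thus

$$\varrho(J_1)=3L-L^2-\tfrac{\pi^2}{12},\qquad\varrho(J_0)=L+L^2 .$$

The combinations $J_2-2J_0$, $J_3-J_0$, $J_4-J_0$, and the integrals $J_5$, $J_6$, have no subdivergence. For them $\varrho$ is the integral at $\delta=0$ with the overall scale fixed. Integrating over $t_5$ and $P/S$ gives

$$\varrho(J_2-2J_0)=-\Big[\int_0^1 d\lambda\,\ln\frac{2-\lambda}{1-\lambda}\Big]^2=-4L^2 .$$

For the next two we fix $t_1=1$, put $t_3=r$, $t_5=t$, and integrate over $t_2/P$ and $t_4/S$. With $H(x)=(1+x)\ln(1+x)-x\ln x$, this leads to

$$\Psi(Y)=\int_0^1\!dt\int_0^\infty\!\frac{dr}{r^2}\min(r,1-t)\ln\frac{1+Yr/t}{1+Yr/(1+t)}=\int_0^\infty\!dx\,\frac{H(x)}x\,\frac{\min(x,Y)}{x+Y}.$$

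Writing $\Lambda={\rm Li}_2(\frac14)$, we find

$$\varrho(J_3-J_0)=\Psi(1)=2L+\tfrac{\pi^2}{12},\qquad \varrho(J_4-J_0)=2\Psi(\tfrac12)=3\ln3-2L+\tfrac{\pi^2}{12}+2\Lambda .$$

For $J_5$ and $J_6$ we obtain $\varrho=\int dp\,dq\,R\,H(q/bR)$, with $R=1/a$ and $R=p/a$ respectively. In the second case $1+q/bR=(p+q)(1-pq)/[p(1-q^2)]$ factorizes, and

$$\varrho(J_6)=8\left(\tfrac{\pi^2}6+L^2-2L\right).$$

In the first case we use $H(x)=\int\frac{ds}{2\pi i}\frac{\pi x^{1-s}}{s(1-s)\sin\pi s}$ on ${\rm Re}\,s=\frac12$. This gives

$$\kappa\equiv\varrho(J_5)=\int\frac{ds}{2\pi i}\frac{\pi^2\chi(s)}{\sin^2\pi s},\qquad \chi(s)=\frac{\sqrt\pi\,\Gamma(1-\frac s2)}{s(1-s)\Gamma(1+\frac s2)\Gamma(\frac32-s)} .$$

Closing the contour to the left yields a geometrically convergent series,

$$\begin{aligned}\kappa&=(3-2L)^2+5+\tfrac{\pi^2}6+\sum_{n\ge1}\chi'(-n)\\&=9.248980-1.055556-0.044444+0.007630+0.001693-0.000363-0.000135+\dots=8.15785 .\end{aligned}$$

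In the $K_i$ we integrate first over $s$, which replaces

$$\min(s,x)\to \frac{x^\delta}{\delta(1-\delta)},\qquad k(x,s)\to\frac{x^{1+\delta}}{\delta(1-\delta^2)} .$$

The terms $\frac12I_1^2$ in $\mathcal DK_1$ and $\mathcal DK_4$ stand for $\langle k(T,s)\rangle$, which equals $1/[2\delta^2(1-\delta^2)]$ for the cutoff $T<1$. To the order needed,

$$\begin{aligned}
P<1:&\quad I_A=\frac{\Gamma(\delta)^2}{4\delta(1-\delta)\Gamma(2\delta)},&K_1&=\frac{4I_A}{3\delta(1-\delta^2)},&\varrho(K_1)&=\tfrac{\pi^2}6-2,\\
t_3<1:&\quad I_A=\frac{1+\pi^2\delta^2/6}{2\delta^2(1-\delta)},&K_2&=\frac{1+5\pi^2\delta^2/6}{6\delta^3(1-\delta)^2},&\varrho(K_2)&=\tfrac{\pi^2}6 .
\end{aligned}$$

The integrals already used for $J_1$ give

$$\varrho(K_3)=\int\min(t_1,t_2)\,M^{-2}(1+\ln p-\tfrac12\ln M)=L+L^2-\tfrac{\pi^2}{12}.$$

In each term of $K_4$, call $t_1,t_2$ the pair whose difference is compared with $s$. Impose $P<1$ and integrate over $t_3$. With $u_\pm=1-(1\pm p)^2/4$, $G_1=p(u_+^{\delta-1}+u_-^{\delta-1})$ and $G_2=(u_-^\delta-u_+^\delta)/\delta$,

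$$K_4=\frac{1}{3\delta^2(1-\delta)^2}\int_0^1\! dp\,p^\delta\Big[\frac{G_1}{1+\delta}-G_2\Big],\qquad I_A-I_M=\frac{\int_0^1dp\,(G_1-G_2)}{2\delta(1-\delta)} .$$

At $\delta=0$ one has $\int G_2=B_0\equiv6\ln3-8L$ and $\int(G_1-G_2)\ln p=B_0-\pi^2/6$. Also

$$\int(G_1-G_2)=\delta^{-1}-2L+\delta\left(\tfrac{\pi^2}6-2L^2-4\Lambda+2B_0\right)+O(\delta^2).$$

It follows that $\varrho(K_4)=9L-6\ln3+L^2-\frac{\pi^2}4+2\Lambda-1$.

We now pass to the normalization of [1], in which the one-loop pole is $1/\epsilon$. The three-loop term of $z$ is then $-\varrho(w_3)/4$. In minimal subtraction, the *dynamical exponent* is

$$z=2-g_1+g_1^2+(\tfrac32-L)g_2-4g_1^3-C_b\,g_1g_2-C_c\,g_3, \tag{4}$$

$$\begin{aligned}
C_b&=\tfrac14\left[59-21L-L^2-\tfrac{11}{12}\pi^2-\kappa\right]=6.68962,\\
C_c&=\tfrac14\left[13+5L-12\ln3+L^2-\tfrac{\pi^2}4-2\Lambda\right]=0.19003 .
\end{aligned}$$

To evaluate (4) we need the flow of the disorder. Among the three-loop diagrams of [9], all vanish or factorize except $(i)$, $(j)$, $(l)$, $(m)$ and $(o)$. The first is the tetrahedron, and the last two share the integral $I_m$. In minimal subtraction they give

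$$-m\partial_m\Delta=(\epsilon-2\zeta)\Delta+\zeta u\Delta'-\tfrac12(\hat\Delta^2)''+\tfrac X2[\hat\Delta(\Delta'^2+\sigma^2)]''+c_iV_i+c_jV_j+c_lV_l+c_mV_m, \tag{5}$$

$$\begin{aligned}
V_i&=-[\tfrac12\Delta'^4-\sigma^2\Delta'^2+4\sigma^2g_1\Delta]'',& V_j&=-[\hat\Delta^2\Delta''^2]''+2\sigma^2\Delta''^2,\\
V_l&=-4[\Delta'^2(\hat\Delta\Delta''+\sigma^2)]''+4\sigma^2\Delta''^2,& V_m&=-[\tfrac12\Delta'^4+\hat\Delta\Delta'^2\Delta''+6\sigma^2g_1\Delta]''+2\sigma^2\Delta''^2 .
\end{aligned}$$

Each $c$ is three times the subtracted $1/\epsilon$ residue of the corresponding integral. For $\alpha=2$ one has $X=1$ and $(c_i,c_j,c_l,c_m)=(\frac32\zeta_R,\frac14,\frac12,-\frac14)$, where $\zeta_R=\sum_n n^{-3}$. At a fixed point, the first three derivatives of (5) at $u=0^+$ read

$$\begin{aligned}
\epsilon-\zeta&=3g_1-6g_1^2-4g_2+(\tfrac{39}2+18\zeta_R)g_1^3+(\tfrac{87}2+24\zeta_R)g_1g_2+\tfrac{35}4g_3,\\
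\epsilon g_1&=3g_1^2+4g_2-6g_1^3-22g_1g_2-5g_3,\\
(\epsilon+\zeta)g_2&=10g_1g_2+5g_3,
\end{aligned}\tag{6}$$

up to terms of order $\epsilon^4$.

For *periodic disorder*, $\zeta=g_2=g_3=0$. Equations (4) and (6) give $z=2-\frac\epsilon3-\frac{\epsilon^2}9+(\frac{2\zeta_R}9-\frac1{18})\epsilon^3$. This is the $O(-2)$ result [10], obtained here directly from the depinning dynamics.

For *interfaces* we insert (1) in (6) and find

$$g_1=\tfrac29\epsilon+\left(\tfrac{10}{81}-\tfrac{\zeta_2}3\right)\epsilon^2+\left(\tfrac{31}{1458}-\tfrac{8\zeta_R}{81}-\tfrac{7\zeta_2}{27}-\tfrac{\zeta_3}3\right)\epsilon^3,$$

$$g_2=\tfrac1{54}\epsilon^2+\left(\tfrac2{81}+\tfrac{\zeta_2}{36}\right)\epsilon^3,\qquad g_3=-\tfrac4{1215}\epsilon^3 .$$

Equation (4) then reproduces [1] at order $\epsilon^2$. Its new coefficient is

$$z_3=\frac{\zeta_3}3+\frac{11-2L}{72}\zeta_2+\frac{13}{486}+\frac{8\zeta_R-2L}{81}-\frac{C_b}{243}+\frac{4C_c}{1215}.$$

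Using the scaling relation for $\beta$, we obtain

$$\boxed{\begin{aligned}z&=2-\tfrac29\epsilon-0.04321\,\epsilon^2+0.08505\,\epsilon^3+O(\epsilon^4),\\ \beta&=1-\tfrac19\epsilon-0.04012\,\epsilon^2+0.03318\,\epsilon^3+O(\epsilon^4).\end{aligned}} \tag{7}$$

For *long range elasticity* we must first know that (5) keeps its form. Semeikin and Wiese observed that integrals containing sign functions cancel from the disorder and the critical force through three loops. We show that this holds at every order and for any elastic kernel.

A diagram for $\Delta(u)$ has two roots and hence two trees. At $v=0^+$, a vertex gives $\Delta^{(k)}(\pm u)$ if its slots lie in different trees, and $\Delta_k({\rm sgn}\,\tau)^k$ otherwise. For a fixed oriented graph, the sum over endpoints is therefore piecewise constant in the durations. A term can jump only where $\tau=0$ at some vertex $B$ with $k\ge1$.

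This $\tau$ is a signed sum of durations along the tree path from $b$ to $b'$. Distinct vertices have distinct paths, so at a generic point of the wall no other $\tau$ vanishes in that term. On the wall $b$ and $b'$ are simultaneous, and neither descends from the other. Moving a specified incoming line of $B$ to the other slot thus gives another admissible term, with the same times and the opposite sign. The jumps cancel in pairs, and the sum is constant. Each duration then integrates to a static propagator. The same argument applies to the critical force.

Only $X$ and the $c$'s in (5) can therefore depend on $\alpha$. To compute them, normalize $\int_q$ so that $I_1=\int_{|q|>1}|q|^{-2\alpha}=1/\epsilon$. For a unit vector $e$, the massless bubble $b_n=\int_q|q|^{-\alpha}|q+e|^{-\alpha-n\epsilon}$ is a ratio of Gamma functions. Its expansion is

$$\frac{\ln[(n+1)\epsilon\, b_n]}{n+1}=X\delta+\frac{\delta^2}2\left[(n+1)\psi'(1)-(n+3)\psi'(\alpha)+2\psi'(\tfrac\alpha2)\right]+\dots, \tag{8}$$

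where $\psi$ is the digamma function and $X=\psi(\alpha)+\psi(1)-2\psi(\frac\alpha2)$. With the cutoff on the squared propagator, $I_A=b_0/2\epsilon$, $I_m=b_0^2/3\epsilon$ and $I_l=b_0b_1/3\epsilon$.

The integral $I_j$ is simpler in real space. At short distance its two squared propagators each behave as $[1-(|x|/x_0)^\epsilon]/\epsilon$, and the cutoff $|x|<x_0$ gives

$$I_j=\frac1{3\epsilon^3}\,\frac{\Gamma(\frac\alpha2-\delta)^2\,\Gamma(\alpha)}{\Gamma(\frac\alpha2)^2\,\Gamma(1-\delta)\,\Gamma(\alpha-\delta)} .$$

Taking $c=3\,{\rm Res}_{\epsilon=0}(I-\mathcal DI/\epsilon)$, we find

$$\begin{aligned}
8c_j&=X^2-\psi'(\alpha)-\psi'(1)+2\psi'(\tfrac\alpha2),\\
8c_l&=3X^2+\psi'(1)-\psi'(\alpha),\\
8c_m&=X^2+3\psi'(\alpha)-\psi'(1)-2\psi'(\tfrac\alpha2).
\end{aligned}\tag{9}$$

For $\alpha=2$ these are the values used above, with $\varrho=4c$. For $\alpha=1$,

$$X=4L,\qquad c_j=2L^2+\tfrac{\pi^2}{12},\qquad c_l=6L^2,\qquad c_m=2L^2-\tfrac{\pi^2}{12}.$$

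The tetrahedron has no subdivergence. For $\alpha=1$ it is a complex Selberg integral [16]. With $\gamma(x)=\Gamma(x)/\Gamma(1-x)$,

$$c_i=\int_{\mathbb C^2}\frac{d^2x\,d^2y/(2\pi)^2}{|x(1-x)y(1-y)(x-y)|}=\frac{\gamma(-\frac12)\gamma(\frac14)^3}{2\gamma(-\frac14)}=\frac{\gamma(\frac14)^4}8=9.578536 .$$

The same integrals were studied in another scheme for long range $\phi^4$ theory [17]. The scheme-independent quantities $c_l$ and $c_j+c_m$ agree with that work, and so does $8c_i=76.62829$, which was obtained there numerically.

Integrating the fixed point equation (5) over $u>0$ gives

$$(3\zeta-\epsilon)\int_0^\infty\!\Delta=-X\sigma^3+(4c_i+12c_l+9c_m)\sigma^3g_1+(2c_j+4c_l+2c_m)\sigma^2\!\int_0^\infty\!\Delta''^2 . \tag{10}$$

The two-loop correction is linear in $X$. Hence $\Delta=\frac\epsilon3y_1+X\frac{\epsilon^2}{18}y_2+\dots$, with the same functions as for $\alpha=2$, normalized by $y_1(0)=1$ and $y_2(0)=0$. Expanding (5) at $0^+$ gives $y_1'(0)=-1$, $y_1''(0)=\frac23$ and $y_2'(0)=18\zeta_2-2$. From [9] we take

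$$\int_0^\infty\! y_1=\frac1{27\zeta_2},\qquad a_2=\int_0^\infty\! y_1''^2=0.4475076,\qquad a_3=\int_0^\infty\! y_2=-0.63634 .$$

By (10), the $\epsilon^2$ coefficient of $\zeta$ is $X\zeta_2$ and the $\epsilon^3$ coefficient is

$$\zeta_2\Big[X^2\big(1-9\zeta_2-\tfrac92\zeta_2a_3\big)-\tfrac29(4c_i+12c_l+9c_m)+\tfrac{a_2}3(2c_j+4c_l+2c_m)\Big].$$

For $\alpha=2$ this equals $-0.06835$, in agreement with (1). For $\alpha=1$ the bracket is $5.4338-16.4784+2.2934$, and

$$\boxed{\zeta=\tfrac13\epsilon+0.13245\,\epsilon^2-0.4181\,\epsilon^3+O(\epsilon^4),\qquad\epsilon=2-d.} \tag{11}$$

To conclude, (7) completes the three-loop depinning exponents for short range elasticity, and (11) gives the three-loop roughness of contact lines and crack fronts. In both $z$ and the long range $\zeta$, the third loop opposes the second. The two-loop value $0.47$ had suggested that the harmonic model might explain the measured $\zeta\approx0.5$ [1]. The resummed three-loop value supports instead the conclusion drawn from simulations [12], that it does not. The dynamical exponent for $\alpha=1$ remains open at this order: the weights in (3) still apply, but they must be integrated with a different measure.
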